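\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Nonexistence of Strong External Difference Families
in Cyclic Groups and in Abelian Groups Whose Order Has At Most Three Prime Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an abelian group whose order has at most three prime factors, counted with
multiplicity. Leung, Li and Prabowo showed that $G$ contains no strong external difference
family with more than two subsets, unless perhaps $G=C_p^3$ with $p>3\times10^{12}$.
We give a short, self-contained proof that needs no computer search and raises the bound to
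$8\times 10^{13}$. Its main step excludes such families from all cyclic groups.
\end{abstract}

\section{Introduction}

Strong external difference families were introduced by Paterson and Stinson \cite{PS} as the
combinatorial counterpart of certain optimal algebraic manipulation detection codes
\cite{CDF+}. As with difference sets, most nonexistence results for them come from character
sums.

Let $G$ be a multiplicative abelian group of order $v$, and let $m\geq 2$ and $\lambda\geq1$.
Pairwise disjoint $k$-subsets $D_1,\ldots,D_m$ of $G$ form a
$(v,m,k,\lambda)$-\emph{strong external difference family} (SEDF) if, for each $i$, every
nonidentity element of $G$ has exactly $\lambda$ representations $xy^{-1}$ with $x\in D_i$ and
$y\in\bigcup_{j\neq i}D_j$. The singletons of $G$ give a trivial example, so the condition
$k>1$ is always part of our definition.

Several infinite families are known for $m=2$, see \cite{BJWZ,HP,PS}. For $m>2$, the only known
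example has parameters $(243,11,22,20)$ and lies in $C_3^5$ \cite{JL,WYFF}. The earlier results
closest to ours are collected below. Further necessary conditions can be found in
\cite{BJ,HP,JL,LP}.

\begin{prop}\label{PropKnown}
An SEDF with $m>2$ does not exist in the following cases:
\begin{itemize}
\item[(a)] $m\in\{3,4\}$, or $v$ is prime {\rm\cite{MS}}.
\item[(b)] $G=C_{p^2}$, or $v$ is square-free and coprime to $mk$ {\rm\cite{BJWZ}}.
\item[(c)] $G$ is cyclic of prime power order {\rm\cite[Theorem 2]{LLP}}.
\item[(d)] $v$ is a product of at most three primes, and $G$ is not $C_p^3$ with
$p>3\times10^{12}$ {\rm\cite[Theorem 3]{LLP}}.
\end{itemize}
\end{prop}

Part (d) is the main theorem of Leung, Li and Prabowo. Their proof develops a series of
inequalities and divisibility conditions, treats cyclic $p$-groups and the orders $pq$, $pqr$,
$pq^2$, $p^2$, $p^3$ one at a time, and ends with a computer search. Our purpose is to give a
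simpler proof. We use no part of Proposition~\ref{PropKnown}, and we obtain (c) and (d) in the
following stronger forms.

\begin{thm}\label{ThmCyclic}
No cyclic group contains an SEDF with $m>2$.
\end{thm}

\begin{thm}\label{ThmMain}
Suppose that $v$ is a product of at most three primes, not necessarily distinct, and that an
abelian group $G$ of order $v$ contains an SEDF with $m>2$. Then $G=C_p^3$ for a prime
$p>8\times10^{13}$.
\end{thm}

As far as we know, Theorem~\ref{ThmCyclic} is new. The idea behind it is to study the vector
$(|\chi(D_1)|^2,\ldots,|\chi(D_m)|^2)$ as a whole. When this vector is not constant, it is
determined by the partition of $\{1,\ldots,m\}$ into the positions of equal entries. A congruence
between two such vectors therefore often forces them to be equal.

Section~\ref{Sec2} describes the character values of an SEDF. In Section~\ref{Sec3}, we make the
above idea precise and prove Theorem~\ref{ThmCyclic}, which covers all square-free orders at
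once. In Section~\ref{Sec4}, the same idea reduces the orders $p^2q$ to arithmetic with a single
character. Section~\ref{Sec5} treats the order $p^3$. There we keep the outline of
\cite[Section 7]{LLP}, shorten the calculations, and replace the search by a Pell equation.

\section{Preliminary results}\label{Sec2}

We identify a subset of $G$ with the sum of its elements in $\Z[G]$, and we write
$X^{(-1)}=\sum a_gg^{-1}$ for $X=\sum a_gg$. Let $G^*$ be the character group of $G$ and
$\chi_0$ the principal character. We need the following standard facts, see
\cite[Chapter VI]{BJL} or \cite[Chapter 1]{Sch}.

\begin{res}\label{ResChar}
Let $X=\sum a_gg$ and $Y=\sum b_gg$ lie in $\Z[G]$, and let $\chi,\psi\in G^*$.
\begin{itemize}
\item[(a)] $\sum_{\theta\in G^*}\theta(X)\overline{\theta(Y)}=v\sum a_gb_g$. If all nonprincipal
characters vanish on $X$, then $X$ is an integer multiple of $G$.
\item[(b)] If $\chi(X)$ is rational, then it is an integer, and $\chi^j(X)=\chi(X)$ for all $j$
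coprime to the order of $\chi$.
\item[(c)] If the order of $\psi$ is a power of a prime $p$, and $\chi(X)$ and $(\chi\psi)(X)$
are integers, then $\chi(X)\equiv(\chi\psi)(X) \pmod p$.
\end{itemize}
\end{res}

Part (a) comes from the orthogonality relations and (b) from Galois conjugation. Part (c) holds
because the values of $\psi$ are congruent to $1$ modulo any prime ideal above $p$.

From now on, $\{D_1,\ldots,D_m\}$ is a $(v,m,k,\lambda)$-SEDF in $G$ with $m>2$, and
$D=\sum_i D_i$. The definition says that $D_i(D-D_i)^{(-1)}=\lambda(G-1_G)$ for each $i$. Hence
\begin{equation}\label{EqBasic}
(m-1)k^2=\lambda(v-1)
\end{equation}
and
\begin{equation}\label{EqChar}
|\chi(D_i)|^2-\chi(D_i)\overline{\chi(D)}=\lambda\qquad\mbox{for }\chi\neq\chi_0 .
\end{equation}
Following \cite{JL,LLP}, we split the nonprincipal characters into the set $G_0^*$ of those with
$\chi(D)=0$ and the set $G_N^*$ of those with $\chi(D)\neq0$.

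The three lemmas of this section are essentially known. We include their proofs, beginning with
some consequences of \eqref{EqBasic}.

\begin{lem}\label{LemBasic}
Let $d$ be a divisor of $v$.
\begin{itemize}
\item[(a)] If $d\mid k$, then $d^2\mid\lambda$.
\item[(b)] $\lambda<k$, $mk<v$ and $G_N^*\neq\emptyset$.
\item[(c)] If $k^2\equiv\lambda\pmod d$, then $d\mid m\lambda$. In particular,
$k^2\not\equiv\lambda\pmod v$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{EqBasic}, as $\gcd(d,v-1)=1$. Since $(m-1)k\leq v-k<v-1$, we have
$\lambda<k$. Now (a) shows that $k\nmid v$, so $mk<v$. Thus $D$ is not a multiple of $G$, and
$G_N^*\ne\emptyset$. For (c), reduce \eqref{EqBasic} modulo $d$, and note that $0<m\lambda<v$.
\end{proof}

The next lemma restates the description of character values in \cite{MS} and
\cite[Sections 2 and 5]{JL}.

\begin{lem}\label{LemValues}
Let $\chi\in G_N^*$. There are a set $B\subset\{1,\ldots,m\}$, an algebraic integer $y$, and
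positive integers $a,b,t,n$ with $a<b$ and $\gcd(a,b)=1$, such that
\[
\chi(D_i)=\begin{cases} by & \mbox{if } i\in B,\\ -ay & \mbox{if } i\notin B,\end{cases}
\qquad \chi(D)=(b-a)y,
\]
and
\[
|B|=ta+1,\qquad m=t(a+b)+2,\qquad |y|^2=n,\qquad \lambda=abn .
\]
In particular, $m\geq5$ and $|B|<m/2$, and $B$ determines $a$, $b$ and $n$.
\end{lem}

\begin{proof}
Put $s=\chi(D)$ and $z_i=\chi(D_i)/s$. By \eqref{EqChar}, $|z_i|^2-z_i=\lambda/|s|^2$. So $z_i$
is real and equals $1+\xi$ or $-\xi$, where $\xi>0$ is defined by $\xi(1+\xi)=\lambda/|s|^2$.
Let $B=\{i: z_i=1+\xi\}$. The relation $\sum z_i=1$ becomes
\[
(|B|-1)(1+\xi)=(m-|B|-1)\xi .
\]
The integers $|B|-1$ and $m-|B|-1$ thus have the same sign, and their sum is $m-2>0$. Hence both
are positive, and the first is the smaller. Write them as $ta$ and $tb$ with $\gcd(a,b)=1$, and
put $y=\xi s/a=(1+\xi)s/b$. This gives the stated character values and $ab|y|^2=\lambda$.
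As $ay$ and $by$ are algebraic integers, so is $y$. The rational number $|y|^2$ is therefore an
integer.
\end{proof}

For characters of prime power order, we can say more. Compare \cite[Section 3]{BJWZ} and
\cite[Lemmas 19 and 20]{LLP}.

\begin{lem}\label{LemPrime}
Let $p$ be a prime with $p\nmid k$, and let $\psi\ne\chi_0$ have order a power of $p$.
\begin{itemize}
\item[(a)] If $\psi\in G_0^*$, then $p\mid m$.
\item[(b)] If $\psi\in G_N^*$, with $a,b$ as in Lemma~\ref{LemValues}, then $p\mid(a+b)$.
Consequently, $p\mid(m-2)$ and $p\leq k$.
\end{itemize}
\end{lem}

\begin{proof}
By Result~\ref{ResChar} (c), $\psi(X)=0$ implies $p\mid\chi_0(X)$. For (a), take $X=D$. For (b),
take $X=aD_i+bD_j$ with $i\in B$ and $j\notin B$, and observe that
$a+b\leq ab+1\leq\lambda+1\leq k$.
\end{proof}

\section{Profiles and cyclic groups}\label{Sec3}

\begin{defn}
The \emph{profile} of $\chi\in G^*$ is the vector
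\[
N(\chi)=(|\chi(D_1)|^2,\ldots,|\chi(D_m)|^2).
\]
\end{defn}

Write $\one=(1,\ldots,1)$. Then $N(\chi_0)=k^2\one$, and $N(\chi)=\lambda\one$ for
$\chi\in G_0^*$ by \eqref{EqChar}. For $\chi\in G_N^*$, the profile has the entry $b^2n$ on $B$
and the entry $a^2n$ elsewhere. We call their difference $w=(b^2-a^2)n$ the \emph{gap} of the
profile. Since $b^2n\leq b\lambda<mk$, we have
\begin{equation}\label{EqGap}
0<w<v .
\end{equation}
The entries of a profile are the integers $\chi(D_iD_i^{(-1)})$, so Result~\ref{ResChar} (b) and
(c) apply to them. Congruences between vectors are taken entrywise.

\begin{lem}\label{LemRigid}
Let $\chi\in G_N^*$, and let $d$ be a positive integer that does not divide the gap of $N(\chi)$.
If $N(\chi')\equiv N(\chi)\pmod d$, then $N(\chi')=N(\chi)$.
\end{lem}

\begin{proof}
Let $B$ be the set belonging to $\chi$. Every entry of $N(\chi')$ on $B$ differs from every entry
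off $B$. Hence $\chi'\in G_N^*$, and its set $B'$ is $B$ or the complement of $B$. Both $B$ and
$B'$ have size less than $m/2$, so $B'=B$. By Lemma~\ref{LemValues}, this set determines the
profile.
\end{proof}

We combine this lemma with Fourier inversion at a generator, a device used for cyclic
$p$-groups in \cite[Lemma 22]{LLP}.

\begin{proof}[Proof of Theorem \ref{ThmCyclic}]
Let $G=\langle g\rangle$. By Result~\ref{ResChar} (b), all characters of order $d$ have the same
profile, say $N_d$. We claim that, for coprime divisors $d$ and $e$ of $v$,
\begin{equation}\label{EqMobius}
\sum_{f\mid e}\mu(f)N_{df}\equiv0\pmod e,
\end{equation}
where $\mu$ is the M\"obius function. Fix $\chi$ of order $d$, and let $\psi$ run through the
subgroup of order $e$ in $G^*$. The primitive $f$-th roots of unity have sum $\mu(f)$, so the left
side of \eqref{EqMobius} is $\sum_\psi\psi(g)N(\chi\psi)$. If $D_iD_i^{(-1)}=\sum a_hh$, then its
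$i$-th entry is $\sum_h a_h\chi(h)\sum_\psi\psi(gh)$. Each inner sum is $0$ or $e$, and the claim
follows.

Take $d=1$ and $e=v$. As $\sum_{f\mid v}\mu(f)=0$, we get
\begin{equation}\label{EqSum}
\sum_{f\mid v}\mu(f)(N_f-\lambda\one)\equiv0\pmod v .
\end{equation}
Let $N$ be a nonconstant profile, with gap $w$. By \eqref{EqGap}, there is a prime power
$p^\alpha\,\|\,v$ with $p^\alpha\nmid w$. For each divisor $d$ of $v$ prime to $p$, the case
$e=p^\alpha$ of \eqref{EqMobius} reads $N_d\equiv N_{dp}\pmod{p^\alpha}$. By
Lemma~\ref{LemRigid}, $N_d=N$ if and only if $N_{dp}=N$. Since $\mu(dp)=-\mu(d)$, the terms of
\eqref{EqSum} with $N_f=N$ cancel in pairs.

This applies to every nonconstant profile, and the terms with $N_f=\lambda\one$ vanish. Only
$f=1$ remains. Thus $k^2\equiv\lambda\pmod v$, contrary to Lemma~\ref{LemBasic} (c).
\end{proof}

\section{$v=p^2q$}\label{Sec4}

In this section, we treat the orders $p^2$ and $p^2q$ together. Step (2) below is a form of the
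gcd computation in the proof of \cite[Theorem 30]{LLP}, and the comparison of characters in
Step (3) has a precursor in \cite[Lemma 25]{LLP}.

\begin{thm}\label{ThmP2Q}
Let $p$ be a prime, and let $q$ be $1$ or a prime other than $p$. Then no
$(p^2q,m,k,\lambda)$-SEDF with $m>2$ exists.
\end{thm}

\begin{proof}
Step (1). \emph{We have $p\nmid k$, and some character $\psi$ of $p$-power order lies in $G_N^*$.}

If $p\mid k$, then $p^2\mid\lambda$. If $p\nmid k$ and there is no such $\psi$, then the image of
$D$ in the quotient group of order $p^2$ is a multiple of that group, so $p^2\mid m$. In either
case, $m\lambda<v$ forces $q\nmid m\lambda$. Thus $q$ is a prime dividing neither $m$ nor $k$.
Lemma~\ref{LemPrime}, applied to a character of order $q$, gives $q\leq\min(m,k)$. As
$p^2\leq\max(m,k)$, we reach the contradiction $mk\geq v$.

Let $a,b,t,n,B$ belong to $\psi$, and put $\ell=|B|=ta+1$. By Lemma~\ref{LemPrime}, $p\mid(a+b)$,
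$k\geq p$ and $m=\beta p+2$ for some $\beta\geq1$. Hence $m<pq$ and $q\nmid(m-2)$. In particular,
$q\neq1$.

\medskip

Step (2). \emph{We have $q\nmid k$.}

Modulo $m-1=\beta p+1$, we have $\beta^2(v-1)\equiv q-\beta^2$. So by \eqref{EqBasic},
\begin{equation}\label{EqC}
c:=\frac{(q-\beta^2)\lambda}{m-1}=\frac{(q-\beta^2)k^2}{v-1}
\end{equation}
is an integer. It is nonzero because $q$ is prime. From $|q-\beta^2|<q\beta^2$ and
$\beta p\lambda<v$, we obtain $|c|<q\beta\lambda/p<q^2$. But $q\mid k$ would imply $q^2\mid c$.

\medskip

Step (3). \emph{We have $q\mid m$, $q\nmid\lambda$ and $q\mid\ell$.}

Let $\eta$ be a character of order $q$. Since $q\nmid(m-2)k$, Lemma~\ref{LemPrime} gives
$\eta\in G_0^*$ and $q\mid m$. It follows that $q$ is odd, and that $p\nmid m$ as $m<pq$. By
\eqref{EqBasic}, $\lambda\equiv k^2\pmod q$ and $\lambda\equiv-k^2\pmod p$, so $\lambda$ is
coprime to $pq$. Result~\ref{ResChar} (c) yields
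\[
N(\psi)\equiv k^2\one \pmod p,\qquad N(\psi\eta)\equiv\lambda\one\pmod p,\qquad
N(\psi\eta)\equiv N(\psi)\pmod q .
\]
As $p\nmid m\lambda$, Lemma~\ref{LemBasic} (c) and the first two congruences show that
$N(\psi\eta)\neq N(\psi)$. By the third congruence and Lemma~\ref{LemRigid}, $q$ divides the gap
$(b-a)(a+b)n$. Here $(a+b)\mid(m-2)$ and $n\mid\lambda$, so $q\mid(b-a)$. Therefore $q$ divides
$m-t(b-a)=2\ell$.

\medskip

Step (4). \emph{The contradiction.}

Put $S=a+b$ and $\Delta=b-a$. Then $2b=S+\Delta$ and $ma=\ell S-\Delta$. Since $\ell\geq2$ and
$S>\Delta>0$,
\[
2v>2m\lambda=n(S+\Delta)(\ell S-\Delta)>n\ell S^2 .
\]
But $q\mid\ell$ and $p\mid S$. Hence $n=1$, $\ell=q$ and $S=p$, which means that
\[
\lambda=ab,\qquad q=ta+1,\qquad \beta=t,\qquad m-1=q+tb .
\]
As $q\nmid b$, the last equation shows that $b$ is coprime to $m-1$. So by \eqref{EqC},
\[
c':=\frac{c}{b}=\frac{a(q-t^2)}{m-1}
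\]
is an integer. Modulo $q$, we have $m-1\equiv at\equiv-1$, and thus $c'\equiv-t$. On the other
hand, $at<q<m-1$ gives $-t<c'<a$. Therefore $c'+t$ is a multiple of $q$ with
$0<c'+t<a+t\leq at+1=q$, which is absurd.
\end{proof}

\section{$v=p^3$}\label{Sec5}

Throughout this section, $v=p^3$ and $R=p^2+p+1$. The prime $p$ is odd, because $v>mk\geq10$.
We start with three short lemmas. The first is taken from \cite[Lemma 31]{LLP}, and the second
replaces the bound in \cite[Theorem 15]{LLP}.

\begin{lem}\label{LemGalois}
We have $(p-1)\mid k(k-1)$. If $G_0^*=\emptyset$, then $(p-1)\mid k$.
\end{lem}

\begin{proof}
By Lemma~\ref{LemValues}, all the numbers $\chi(D_i)\overline{\chi(D_j)}$ are integers if $i=j$
or $G_0^*=\emptyset$. They are then constant on Galois orbits of characters, and each orbit of
nonprincipal characters has size divisible by $p-1$. So Result~\ref{ResChar} (a) gives
$k^2\equiv|D_i\cap D_j|\pmod{p-1}$. Taking $i=j$, we get $k^2\equiv k$. If $G_0^*=\emptyset$,
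taking $i\neq j$ also gives $k^2\equiv0$.
\end{proof}

\begin{lem}\label{LemRatio}
If $\lambda/k\leq2/3$, then $(m-3)\mid\lambda$.
\end{lem}

\begin{proof}
By \eqref{EqBasic}, $v>\frac32(m-1)k$, so $v-mk>(m-3)k/2$. By Result~\ref{ResChar} (a), the mean
of $|\chi(D)|^2$ over the nonprincipal characters is
\[
\frac{mk(v-mk)}{v-1}=\frac{m\lambda(v-mk)}{(m-1)k}>\frac{(m-3)\lambda}{2}.
\]
Hence some $\chi\in G_N^*$ satisfies $\lambda b/a>(b-a)^2n>(m-3)\lambda/2$. As $tb\leq m-3$, this
forces $ta=1$. Then $m-3=b$, which divides $\lambda$.
\end{proof}

\begin{lem}\label{LemThree}
Let $A$ and $u$ be positive integers with $A$ odd and $Au^2\leq p^2$. If $R\mid(p-1)Au^2$, then
$3Au^2=R$.
\end{lem}

\begin{proof}
Since $\gcd(R,p-1)\mid3$, the quotient $3Au^2/R$ is an integer, and it is less than $3$. It is not
$2$, because $2R\equiv2\pmod4$, whereas $3Au^2$ is odd or divisible by $4$.
\end{proof}

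\begin{lem}\label{LemPK}
The prime $p$ divides $k$.
\end{lem}

\begin{proof}
Suppose not. Since $G_N^*\neq\emptyset$, Lemma~\ref{LemPrime} gives $k\geq p$ and $m=\beta p+2$.
Then $p\nmid m$, so $G_0^*=\emptyset$, and $k=(p-1)u$ by Lemma~\ref{LemGalois}. From
$(m-2)k<p^3-p$, we get $\beta u\leq p$. Equation \eqref{EqBasic} becomes
\begin{equation}\label{EqP3}
(\beta p+1)(p-1)u^2=\lambda R .
\end{equation}
Let $A=\beta^2-\beta+1$, which is odd and at most $\beta^2$. As
$(\beta p+1)(\beta p^2+1)\equiv A\pmod R$, we have $R\mid(p-1)Au^2$. Lemma~\ref{LemThree} gives
$3Au^2=R$, so \eqref{EqP3} yields
\[
3A\lambda=(\beta p+1)(p-1)\qquad\mbox{and}\qquad
\Big(\frac{\lambda}{k}\Big)^2=\frac{(\beta p+1)^2}{3AR}.
\]
The identity $4AR-3(\beta p+1)^2=((\beta-2)p+2\beta-1)^2$ shows that $\lambda/k\leq2/3$. By
Lemma~\ref{LemRatio}, $\beta p-1$ divides $\lambda$, and hence divides $2(p-1)$. Therefore
$\beta=1$ and $(p-1)\mid\lambda$. Now $3\lambda=(p+1)(p-1)$ gives $3\mid(p+1)$, which contradicts
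$3\mid R$.
\end{proof}

Apart from the parity of $m$, the conclusions of the next theorem appear in
\cite[Theorem 34]{LLP}. Its last paragraph uses the idea behind Ma's lemma
\cite[Lemma 1.5.1]{Sch}, as does \cite[Lemma 33]{LLP}.

\begin{thm}\label{ThmP3}
The integer $R$ is three times a square, $m$ is even, $3(m-1)(m-3)$ divides $p-1$, and $G=C_p^3$.
\end{thm}

\begin{proof}
By Lemmas~\ref{LemPK} and \ref{LemBasic}, $p^2\mid\lambda$, and so $5\leq m<p$. By
Lemma~\ref{LemGalois} and \eqref{EqBasic}, $(m-1)k\equiv(m-1)k^2\equiv0\pmod{p-1}$. We may thus
write $(m-1)k=p(p-1)u$, and $u\leq p$ because $(m-1)k<p^3-p$. Equation \eqref{EqBasic} becomes
\[
p^2(p-1)u^2=(m-1)\lambda R .
\]
By Lemma~\ref{LemThree} with $A=1$, we get $3u^2=R$, and hence $3(m-1)\lambda=p^2(p-1)$. Moreover,
$\lambda/k=pu/R=p/\sqrt{3R}<2/3$. So $(m-3)\mid\lambda$ by Lemma~\ref{LemRatio}. As $5\leq m<p$,
it follows that $3(m-1)(m-3)\mid(p-1)$.

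Now $k=pu\cdot\frac{p-1}{m-1}$ is divisible by $m-3$, and Lemma~\ref{LemGalois} gives
$(m-1)\mid pu(k-1)$. Here $p$ and $u$ are odd. If $m$ were odd, then both $k$ and $k-1$ would be
even. Thus $m$ is even.

Finally, suppose that $G$ has a character $\chi$ of order $p^2$, and let $\zeta$ be a primitive
$p^2$-th root of unity. If $\chi\in G_N^*$, then $a,b<m<p$, and so $p^2\mid n$. Hence, whether or
not $\chi\in G_N^*$, every $|\chi(D_i)|^2$ is divisible by $p^2$. There is only one prime ideal
above $p$ in $\Z[\zeta]$, so $p\mid\chi(D_i)$. Write $\chi(h)=\zeta^{e(h)}$ with $e(h)\geq 0$, and
let $F(T)=\sum_{h\in D_i}T^{e(h)}$. As $p\mid F(\zeta)$, we have $F=pU+\Phi V$ with
$U,V\in\Z[T]$, where $\Phi=\sum_{j=0}^{p-1}T^{jp}$ is the minimal polynomial of $\zeta$. Since
$\Phi(1)=\Phi(\zeta^p)=p$, the polynomial $W=U+V$ satisfies
\[
k=pW(1)\qquad\mbox{and}\qquad\chi^p(D_i)=pW(\zeta^p).
\]
The integer $|W(\zeta^p)|^2$ is congruent to $W(1)^2$ modulo $p$. Therefore
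$N(\chi^p)\equiv k^2\one\pmod v$. This contradicts Lemma~\ref{LemBasic} (c) if $\chi^p\in G_0^*$,
and it contradicts \eqref{EqGap} if $\chi^p\in G_N^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Either $G$ is cyclic, or its order has the form $p^2$, $p^2q$ or $p^3$. By
Theorems~\ref{ThmCyclic}, \ref{ThmP2Q} and \ref{ThmP3}, $G=C_p^3$ and $p^2+p+1=3u^2$. The integer
$z=(2p+1)/3$ then satisfies
\[
(2u)^2-3z^2=1\qquad\mbox{and}\qquad z\equiv1\pmod4 .
\]
The nonnegative solutions of the Pell equation $x^2-3z^2=1$ are given by
$x_j+z_j\sqrt3=(2+\sqrt3)^j$ with $j\geq0$. From $z_{j+1}=4z_j-z_{j-1}$, we see that
$z_j\equiv1\pmod4$ exactly when $j\equiv1\pmod4$. So $p$ is one of the numbers
$p_r=(3z_{4r+1}-1)/2$. As $(2+\sqrt3)^4=97+56\sqrt3$, this increasing sequence is given by
\[
p_0=1,\qquad p_1=313,\qquad p_{r+1}=194p_r-p_{r-1}+96 .
\]
Table~\ref{Tb1} lists its first terms.

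\begin{table}[ht]
\caption{The numbers $p_r$}\label{Tb1}
\begin{center}
\begin{tabular}{|c|r|l|}\hline
$r$ & $p_r$ & Factorization\\ \hline
1 & 313 & $(p_1-1)/3=2^3\cdot13$\\
2 & 60817 & $p_2=61\cdot997$\\
3 & 11798281 & $p_3=11\cdot1072571$\\
4 & 2288805793 & $(p_4-1)/3=2^5\cdot7\cdot13\cdot37\cdot73\cdot97$\\
5 & 444016525657 & $p_5=61\cdot7278959437$\\
6 & 86136917171761 & \\ \hline
\end{tabular}
\end{center}
\end{table}

The numbers $p_0$, $p_2$, $p_3$ and $p_5$ are not prime. For $r=1$ and $r=4$, every odd divisor of
$(p_r-1)/3$ is congruent to $1$ modulo $3$, so $m-1$ and $m-3$ cannot both be such divisors. By
Theorem~\ref{ThmP3}, we conclude that $p\geq p_6>8\times10^{13}$.
\end{proof}

\section{Concluding remarks}

The case $G=C_p^3$ with $p>8\times10^{13}$ is not settled here. By Theorem~\ref{ThmP3}, an example
would require a prime $p=p_r$ such that $(p-1)/3$ has two odd divisors differing by $2$.

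Lemma~\ref{LemRigid} holds in every abelian group, and it may be of use for the conjecture in
\cite{LLP} that the example in $C_3^5$ is the only SEDF with $m>2$. In view of
Theorem~\ref{ThmCyclic}, groups of rank two are a natural next case.

\begin{thebibliography}{99}

\bibitem{BJ} J. Bao and L. Ji, New necessary conditions for existence of strong external
difference families, arXiv:2502.10710.

\bibitem{BJWZ} J. Bao, L. Ji, R. Wei and Y. Zhang, New existence and nonexistence results for
strong external difference families, \emph{Discrete Math.} 341 (2018), 1798--1805.

\bibitem{BJL} T. Beth, D. Jungnickel and H. Lenz, \emph{Design Theory}, second edition, Cambridge
University Press, 1999.

\bibitem{CDF+} R. Cramer, Y. Dodis, S. Fehr, C. Padr\'o and D. Wichs, Detection of algebraic
manipulation with applications to robust secret sharing and fuzzy extractors, \emph{Advances in
Cryptology -- EUROCRYPT 2008}, Springer, 2008, 471--488.

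\bibitem{HP} S. Huczynska and M. B. Paterson, Existence and non-existence results for strong
external difference families, \emph{Discrete Math.} 341 (2018), 87--95.

\bibitem{JL} J. Jedwab and S. Li, Construction and nonexistence of strong external difference
families, \emph{J. Algebraic Combin.} 49 (2019), 21--48.

\bibitem{LLP} K. H. Leung, S. Li and T. F. Prabowo, Nonexistence of strong external difference
families in abelian groups of order being product of at most three primes, \emph{J. Combin.
Theory Ser. A} 178 (2021), 105338. Numbering follows arXiv:1910.03258.

\bibitem{LP} K. H. Leung and T. F. Prabowo, Some nonexistence results for $(v,m,k,pq)$-strong
external difference families, \emph{J. Combin. Theory Ser. A} 187 (2022), 105576.

\bibitem{MS} W. J. Martin and D. R. Stinson, Some nonexistence results for strong external
difference families using character theory, \emph{Bull. Inst. Combin. Appl.} 80 (2017), 79--92.

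\bibitem{PS} M. B. Paterson and D. R. Stinson, Combinatorial characterizations of algebraic
manipulation detection codes involving generalized difference families, \emph{Discrete Math.} 339
(2016), 2891--2906.

\bibitem{Sch} B. Schmidt, \emph{Characters and Cyclotomic Fields in Finite Geometry}, Lecture
Notes in Mathematics 1797, Springer, 2002.

\bibitem{WYFF} J. Wen, M. Yang, F. Fu and K. Feng, Cyclotomic construction of strong external
difference families in finite fields, \emph{Des. Codes Cryptogr.} 86 (2018), 1149--1159.

\end{thebibliography}

\end{document}
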